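\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mD}{m_{\rm D}}
\newcommand{\Nc}{N_{\rm c}}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\rmO}{\mathcal{O}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\arsinh}{\mathop{\rm arsinh}}
\newcommand{\Pf}{{\rm Pf}\!}
\newcommand{\PV}{{\rm P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\vec}[1]{{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Real part of the real-time static potential in hot QCD\\[1mm]
at next-to-leading order}

\vspace{0.6cm}
{\bf Abstract}
\end{center}

\noindent
We compute the real part of the real-time static potential through order
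$g^4T$, at distances $r$ of the order of the Debye length $1/\mD$. In this
regime only the leading term, of order $g^3T$, was known; previous
corrections assumed $\mD r\ll1$. Hard Thermal Loop propagators and vertices
are needed in full, but causality allows us to perform all frequency integrals
exactly. We find that the real part ceases to equal the Coulomb gauge singlet
free energy at this order, and we give the difference as an explicit function
of $\mD r$. The difference is not exponentially screened: two tails of order
$1/r^2$ cancel, and leave behind the repulsive term
$\alpha_s^2\Nc C_FT/[3(\mD r)^4]$. The limit of large separations yields the
thermal mass shift of a static quark through order $g^4T$. The correction to
the imaginary part is not computed.

\vspace{0.5cm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The use of heavy quarkonium as a probe of the quark-gluon plasma began with the
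idea that the plasma screens the force between a quark and an
antiquark~\cite{ms}. The potential which governs the evolution of such a pair in
Minkowski time was identified by Laine, Philipsen, Romatschke and
Tassler~\cite{lprt}, from the late-time behaviour of a thermal Wilson loop.
At leading order in Hard Thermal Loop (HTL) perturbation theory they obtained
\begin{equation}
 V_{\rm LO}(r)=-\alpha_sC_F\Bigl[\mD+\frac{e^{-x}}{r}\Bigr]
 -i\alpha_sC_FT\phi(x)\;,\qquad
 \phi(x)=1-\frac2x\int_0^\infty\!\dd p\,\frac{\sin px}{(p^2+1)^2}\;.
 \label{LO}
\end{equation}
Here $x\equiv\mD r$, $\alpha_s\equiv g^2/4\pi$, $C_F=(\Nc^2-1)/2\Nc$ and
$\mD^2=g^2T^2(\Nc/3+\Nf/6)$.

The real part of eq.~\eqref{LO} has two properties that are widely relied upon:
it is exponentially screened, and it coincides with the singlet free energy
$F_S(r)$ of the Coulomb gauge. The coincidence holds whenever the logarithm of
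the Wilson loop is quadratic in the gauge field~\cite{bbr}, but there is no
such argument for full QCD. Lattice studies have not settled the matter. Some
find a screened real part close to $F_S$~\cite{bkr,bd}, with a small but visible
difference~\cite{bala}, whereas others find no screening at the distances and
temperatures studied~\cite{hotqcd,larsen}. It is therefore useful to know the
answer at weak coupling, where it can be derived.

Perturbative work beyond eq.~\eqref{LO} has concentrated on short distances.
Effective theory methods give thermal corrections in the multipole
expansion~\cite{bgvp}. Corrections from the gluon self-energy were considered
in refs.~\cite{rebhan,zhu}. The most advanced results are those of Carrington,
Manuel and Soto~\cite{cms1,cms2}, who recognised that ladder and vertex graphs
contribute in the Coulomb gauge at finite temperature, and computed corrections
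to both parts of the potential for momentum transfers $\mD\ll p\ll T$. In that
range HTL vertices can be dropped. The contribution from $p\sim\mD$ was
parametrised by constants fitted to lattice data. On the Euclidean side, $F_S$
is known through $\rmO(g^4T)$ at $r\sim1/\mD$~\cite{blv,bbpv}. As far as we are
aware, no complete correction to the real-time potential is available at
$r\sim1/\mD$, which is where screening takes place.

Our goal is to supply this correction for the real part, at an arbitrary fixed
value of $x$ and including the $r$-independent term. The result is given in
eqs.~\eqref{main} and \eqref{Delta}. Next-to-leading order HTL computations
normally end in multidimensional numerical integrals, as in the case of heavy
quark diffusion~\cite{chm}. The real part of the potential is simpler, because
it contains only one Bose factor. Its frequency integrals can then be closed in
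the complex plane, much as for light-like Wilson loops~\cite{ch}. For static
lines the residues contain frequency derivatives of the response functions,
and these are responsible for the difference between $\re V$ and $F_S$.

The paper is organised as follows. In sec.~\ref{se:basic} we define the
observable and identify the contributions of $\rmO(g^4T)$. These are computed
in sec.~\ref{se:details}. The result and its limits are discussed in
sec.~\ref{se:discussion}, and sec.~\ref{se:concl} contains our conclusions.
Appendix~A collects the real-time Green's functions that we need, and
appendix~B presents a cross-check of the three-gluon term.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic setting}
\label{se:basic}

We consider SU($\Nc$) gauge theory with $\Nf$ massless flavours at zero chemical
potential, in dimensional regularization. Let $W(t,r)$ be the rectangular
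Euclidean Wilson loop, continued as $\tau\to it$~\cite{lprt}. We define
\begin{equation}
 V(r)\equiv\lim_{t\to\infty}\frac{i}{t}\ln W(t,r)\;,
 \label{def}
\end{equation}
where the limit is taken order by order in resummed perturbation theory, as in
refs.~\cite{cms1,cms2}. This agrees with the late-time limit of
$i\partial_t\ln W$, used in ref.~\cite{lprt}, whenever the latter exists.
We expand in $g$ at fixed $x$. Estimates of omitted terms are understood up to
logarithms of~$g$.

Since $V$ is gauge invariant, we may choose the Coulomb gauge, in which
$A\equiv A^0$ does not mix with the transverse fields. The spatial sides of the
loop can then be omitted. Indeed, a connected graph attached to one of them
is pinned to the time $0$ or $t$, and could grow linearly in $t$ only if some
connected correlator failed to decay at large time separations. The slowest
decay is that of the Landau-damped transverse modes,
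$\int\dd^3\vec k\,k^{-2}\exp(-4k^3t/\pi\mD^2)\propto t^{-1/3}$, so such graphs
are $o(t)$. (The leading order is worked out in ref.~\cite{br}.)
We can thus use
\begin{equation}
 W(t,r)\;\to\;\langle s|\Bigl\langle{\rm T}\exp\Bigl\{-ig\int_0^t\!\dd t'\,
 \bigl[A^a(t',\vec0)\,T_1^a+A^a(t',\vec r)\,T_2^a\bigr]\Bigr\}
 \Bigr\rangle|s\rangle\;,
 \label{lines}
\end{equation}
where $T_1^a$, $T_2^a$ are the colour generators of the quark and the antiquark,
and the singlet state obeys $(T_1^a+T_2^a)|s\rangle=0$. Time ordering applies to
both fields and generators. At $r=0$, eq.~\eqref{lines} is identically equal to
unity.

Connected time-ordered correlators are normalised through a $c$-number source,
\begin{equation}
 \Bigl\langle{\rm T}\,e^{-i\int J^aA^a}\Bigr\rangle
 =\exp\Bigl\{-\frac{i}{2}\int\cG\,J^aJ^a
 -\frac{i}{6}\int\cG_3^{abc}J^aJ^bJ^c+\ldots\Bigr\}\;,
 \label{gen}
\end{equation}
so that $\langle{\rm T}A^aA^b\rangle=i\delta^{ab}\cG$. Non-Abelian
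exponentiation~\cite{webs} now gives
\begin{equation}
 V=V_A+V_B+V_C+\ldots\;.
 \label{split}
\end{equation}
The term $V_A$ contains one full propagator $\cG$. The term $V_B$ contains two
propagators which cross when drawn inside the loop; their colour factor is
$C_F(C_F-\Nc/2)-C_F^2=-\Nc C_F/2$. The term $V_C$ contains $\cG_3$. All other
terms carry an explicit factor $g^6$ or higher.

Without resummation, $V_B$ and $V_C$ vanish at $\rmO(g^4)$: the bare propagator
is instantaneous, so that two of them cannot cross, and there is no bare vertex
with three fields $A^0$. Hard momenta, $k\sim T$, therefore contribute at this
order only through $V_A$. Accordingly, we shall find that $\re V_B$ and
$\re V_C$ are ultraviolet finite and saturated by $k\sim\mD$.

For soft momenta each factor $g^2$ comes with at most one Bose factor
$\coth(\omega/2T)\simeq2T/\omega\sim T/\mD$. The contributions to $V$ are thus of
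the following sizes:
\begin{equation}
 \begin{array}{l|ccc}
  \mbox{prefactor} & g^2 & g^4 & g^6\\ \hline
  \mbox{maximal number of Bose factors} & g^2T & g^3T & g^4T\\
  \mbox{one Bose factor fewer} & g^3T & g^4T & g^5T
 \end{array}
 \label{count}
\end{equation}
The first row is the classical limit~\cite{lprt,lpt}, in which $W$ is the average
of a $c$-number Wilson loop over an ensemble of gauge fields. Charge conjugation
preserves the ensemble and maps the loop to its complex conjugate. Hence $W$ is
real in this limit, and the first row contributes only to $\im V$. This removes
the terms with the prefactor $g^6$ from our problem. Through $\rmO(g^4T)$,
$\re V$ is therefore given by the three terms shown in eq.~\eqref{split}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Details of the computation}
\label{se:details}

We write $\int_{\vec k}\equiv\int\dd^3\vec k/(2\pi)^3$, and denote by
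$\int_{\vec v}$ the average over a unit vector $\vec v$. A function and its
spatial Fourier transform are distinguished by their arguments. In terms of the
retarded propagator $G$, the time-ordered one is
\begin{equation}
 \cG(\omega,r)=\re G(\omega,r)+i\coth\Bigl(\frac{\omega}{2T}\Bigr)\im G(\omega,r)\;.
 \label{FDT2}
\end{equation}
All frequency integrals will follow from Cauchy's theorem, in the form
\begin{equation}
 \PV\!\int_{-\infty}^{\infty}\frac{\dd\omega}{\omega}\,X(\omega)=i\pi X(0)\;,
 \label{cauchy}
\end{equation}
valid if $X$ is analytic in the upper half-plane and decays at infinity.

\subsection{One-gluon exchange}

The term with a single propagator is
\begin{equation}
 \ln W\big|_A=-ig^2C_F\int\frac{\dd\omega}{2\pi}\,
 \frac{4\sin^2(\omega t/2)}{\omega^2}\,
 \bigl[\cG(\omega,0)-\cG(\omega,r)\bigr]\;.
\end{equation}
Its imaginary part involves only $\re G$, and the kernel tends to
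$2\pi t\,\delta(\omega)$. Thus
\begin{equation}
 \re V_A=g^2C_F\bigl[G(0,0)-G(0,r)\bigr]\;,
 \label{VA}
\end{equation}
where $G(0,r)$, the full retarded propagator at zero frequency, equals the full
propagator of the Matsubara zero mode.

The same expression determines the singlet free energy,
$F_S\equiv-T\ln\langle\tr[P_{\vec r}P_{\vec0}^\dagger]/\Nc\rangle$, where
$P_{\vec r}$ is a Polyakov line in the Coulomb gauge. The other graphs in $F_S$
cancel without resummation (ref.~\cite{blv}, eqs.~(3.2) and (3.5)), and with
resummation they are of order $g^4\mD^2/T\sim g^6T$. Consequently
$\re V_A=F_S$ to our accuracy, and we can take over the known
result~\cite{blv,bbpv,bgpv},
\begin{align}
 F_S(r)={}&-\alpha_sC_F\Bigl[\mD+\frac{e^{-x}}{r}\Bigr]
 -\alpha_s^2C_FT\Bigl[\Nc\Bigl(2\ln\frac{\mD}{T}+\frac12\Bigr)-\Nf\ln2\Bigr]
 \nonumber\\
 &-\alpha_s^2\Nc C_FT\,e^{-x}\Bigl[2-\gamma_E-\ln2x+e^{2x}E_1(2x)\Bigr]
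 +\rmO(g^5T)\;,
 \label{FS}
\end{align}
with $E_1(z)\equiv\int_z^\infty\dd u\,e^{-u}/u$.

\subsection{Two crossed gluons}

Let $D_r(u)\equiv ig^2\cG(u,r)$ be the propagator at time separation $u$; it is
even in $u$. Apart from colour, a gluon joining the two lines has the weight
$D_r$, and a gluon returning to the same line has the weight $-D_0$. Dividing out
the overall time translation, there are three types of crossing.
\begin{itemize}
\item Two exchanged gluons, with time separations $u$ and $u'$, cross for a range
$|u-u'|$ of relative positions. This gives
$\frac12\int\dd u\,\dd u'\,D_r(u)D_r(u')\,|u-u'|$.
\item An exchanged gluon may end underneath a returning gluon of length $u'>0$.
The two lines together give $-\int\dd u\,\dd u'\,D_r(u)D_0(u')\,|u'|$.
\item Two returning gluons of lengths $u,u'>0$, taken in a definite order, cross
for a range $\min(u,u')$. The two lines together give
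$\frac12\int\dd u\,\dd u'\,D_0(u)D_0(u')\,(|u|+|u'|-|u-u'|)$.
\end{itemize}
All the integrals displayed run over the whole real axis. To obtain $V_B$ we
multiply their sum by $-i\Nc C_F/2$. Inserting
$\pi|u|=\int\dd\omega\,(1-\cos\omega u)/\omega^2$ leads to
\begin{equation}
 V_B=-\frac{ig^4\Nc C_F}{2\pi}\,\Pf\int\frac{\dd\omega}{\omega^2}
 \Bigl\{\bigl[\cG(0,0)-\cG(0,r)\bigr]\cG(\omega,0)
 -\frac12\bigl[\cG^2(\omega,0)-\cG^2(\omega,r)\bigr]\Bigr\}\;,
 \label{VBint}
\end{equation}
where $\Pf\int\dd\omega\,f(\omega)/\omega^2\equiv
\int\dd\omega\,[f(\omega)-f(0)]/\omega^2$. The $r$-dependent terms agree with
eqs.~(30) and (31) of ref.~\cite{cms2}, where they were subsequently expanded in
$\mD/p$. We now evaluate the real part without an expansion.

Let $F$ be analytic and bounded in the upper half-plane, with
$F(-\omega)=F^*(\omega)$ on the real axis and
$F=F_0+i\omega F_1+\omega^2F_2+\rmO(\omega^3\ln\omega)$. Applying
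eq.~\eqref{cauchy} to $(F-F_0)/\omega$ and to $(F-F_0-i\omega F_1)/\omega^2$
yields the sum rules
\begin{equation}
 \Pf\int\frac{\dd\omega}{\omega^2}\,\re F=-\pi F_1\;,\qquad
 \Pf\int\frac{\dd\omega}{\omega^2}\,\frac{\im F}{\omega}=\pi F_2\;.
 \label{sumrules}
\end{equation}
Both the HTL propagator, $G=G_0+i\omega G_1+\omega^2G_2+\ldots$, and its square
have these properties. For $\omega\ll T$, eq.~\eqref{FDT2} implies
\begin{equation}
 \re\cG=\re G\;,\quad \im\cG=\frac{2T}{\omega}\im G\;,\quad
 \frac12\im\bigl(\cG^2\bigr)=\frac{T}{\omega}\im\bigl(G^2\bigr)\;,\quad
 \cG\big|_{\omega=0}=G_0+2iTG_1\;.
\end{equation}
The real part of $V_B$ is determined by the imaginary part of the curly brackets
in eq.~\eqref{VBint}, in which every term is now of a form covered by
eq.~\eqref{sumrules}. The coefficient of $\omega^2$ in $G^2$ is $2G_0G_2-G_1^2$,
and so
\begin{align}
 \re V_B=\frac{g^4\Nc C_FT}{2}\Bigl\{&2\bigl[G_0(0)-G_0(r)\bigr]G_2(0)
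 -2\bigl[G_1(0)-G_1(r)\bigr]G_1(0)\nonumber\\
 &-2G_0(0)G_2(0)+G_1^2(0)+2G_0(r)G_2(r)-G_1^2(r)\Bigr\}\;,
\end{align}
where the arguments denote distances. The only regularization-dependent
quantity, $G_0(0)$, cancels, and we are left with
\begin{equation}
 \re V_B=-g^4\Nc C_FT\Bigl\{G_0(r)\bigl[G_2(0)-G_2(r)\bigr]
 +\frac12\bigl[G_1(0)-G_1(r)\bigr]^2\Bigr\}\;.
 \label{VBG}
\end{equation}
With the coefficients from eq.~\eqref{Gr}, this becomes
\begin{align}
 \re V_B&=-\alpha_s^2\Nc C_FT\Bigl\{\frac{e^{-x}}{x}\bigl[\eta(0)-\eta(x)\bigr]
 +\frac{\phi^2(x)}{8}\Bigr\}\;,
 \label{VB}\\
 \eta(x)&\equiv\Bigl(1-\frac{\pi^2}{4}\Bigr)
 \Bigl[\frac{1-e^{-x}}{x}-\frac{e^{-x}}{2}\Bigr]
 +\frac{\pi^2}{32}(1+x)e^{-x}\;.
 \label{eta}
\end{align}

\subsection{Three-gluon vertex}

Although three fields $A^0$ have no bare vertex, they do have an HTL vertex,
which cannot be neglected at $r\sim1/\mD$. Charge conjugation excludes the colour
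structure $d^{abc}$, so we write $\cG_3^{abc}=igf^{abc}\cF_{\rm T}$.

Graphs with all three legs on one line do not depend on $r$. Since
eq.~\eqref{lines} equals unity at $r=0$ order by order in the field, they are
fixed by the condition $V_C(0)=0$. Consider then the graph with legs 1 and 2 on
the quark line and leg 3 on the antiquark line. Its combinatorial factor is
$-i/2$, and its colour factor is
\begin{equation}
 if^{abc}\langle s|\,{\rm T}\{T_1^aT_1^b\}\,T_2^c\,|s\rangle
 =if^{abc}\,\frac{-if^{abc}}{4\Nc}\,\sgn(t_1-t_2)
 =\frac{\Nc C_F}{2}\sgn(t_1-t_2)\;.
\end{equation}
The integral over $t_3$ sets $\omega_3=0$, so that
$\omega_1=-\omega_2\equiv\omega$, and the integral over $t_1-t_2$ gives
$\int\dd u\,\sgn(u)e^{i\omega u}=2i\,\PV(1/\omega)$. The graph with the two lines
interchanged has the same value. Hence
\begin{equation}
 V_C=ig^4\Nc C_F\int_{\vec k_1,\vec k_2}\bigl(e^{i\vec p\cdot\vec r}-1\bigr)\;
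 \PV\!\int\frac{\dd\omega}{2\pi\omega}\,\cF_{\rm T}(\omega,-\omega,0)\;,
 \qquad\vec p\equiv\vec k_1+\vec k_2=-\vec k_3\;.
 \label{VCint}
\end{equation}

As recalled in appendix~A, $\cF_{\rm T}$ is a combination of the boundary values
$\cF_{\sigma_1\sigma_2\sigma_3}$, $\sigma_i\equiv\sgn\im\omega_i$, of a single
analytic function. In the HTL approximation this function is
\begin{equation}
 \cF=G(\omega_1,k_1)\,G(\omega_2,k_2)\,G(\omega_3,k_3)\,\Gamma\;,\qquad
 \Gamma=\mD^2\int_{\vec v}\frac{1}{d_3}
 \Bigl(\frac{\omega_1}{d_1}-\frac{\omega_2}{d_2}\Bigr)\;,
 \label{vertex}
\end{equation}
where $d_i\equiv\omega_i-\vec v\cdot\vec k_i$ and $d_1+d_2+d_3=0$. The vertex
$\Gamma$ is totally antisymmetric in its three legs. For $\re V_C$ we need
$\im\cF_{\rm T}$. By eq.~\eqref{FDT3} it is linear in the Bose factors
$c_i\equiv\coth(\omega_i/2T)\simeq2T/\omega_i$:
\begin{align}
 4i\im\cF_{\rm T}={}&
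 c_1\bigl[(\cF_{++-}-\cF_{-+-})+(\cF_{+-+}-\cF_{--+})\bigr]\nonumber\\
 {}+{}&c_2\bigl[(\cF_{++-}-\cF_{+--})+(\cF_{-++}-\cF_{--+})\bigr]\nonumber\\
 {}+{}&c_3\bigl[(\cF_{+-+}-\cF_{+--})+(\cF_{-++}-\cF_{-+-})\bigr]\;.
 \label{imF}
\end{align}
Each $c_i$ multiplies discontinuities in its own frequency $\omega_i$. These
vanish linearly at $\omega_i=0$, both for the propagator and for the vertex. For
instance,
\begin{equation}
 \Gamma_{+-+}-\Gamma_{+--}=2\pi i\,\mD^2\,\omega_3\int_{\vec v}
 \frac{\delta(d_3)}{d_1+i0}\;.
 \label{disc}
\end{equation}
The poles of the $c_i$ are thus removed line by line, and we may take
$\omega_3\to0$ at fixed $\omega$.

In this limit $c_2=-c_1$. The functions $\cF_{++-}$ and $\cF_{--+}$, which are
analytic in neither half-plane of $\omega$, then drop out of eq.~\eqref{imF}. This
is what makes the integral tractable. Moreover $\cF_{+-+}$ and $\cF_{+--}$ have a
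common limit, $\cF_+(\omega)$, and the two remaining functions are their complex
conjugates. Therefore
\begin{equation}
 \im\cF_{\rm T}(\omega,-\omega,0)=2T\im X(\omega)\;,\qquad
 X(\omega)\equiv\frac{\cF_+(\omega)}{\omega}
 +\lim_{\omega_3\to0}\frac{\cF_{+-+}-\cF_{+--}}{2\omega_3}\;.
 \label{Xdef}
\end{equation}
The vertex appearing in $\cF_+$ follows from eq.~\eqref{vertex}:
\begin{equation}
 \Gamma_+(\omega)=\mD^2\,\omega\int_{\vec v}
 \frac{1}{(\omega-\vec v\cdot\vec k_1+i0)(\omega+\vec v\cdot\vec k_2+i0)}\;.
 \label{Gplus}
\end{equation}
Eqs.~\eqref{disc} and \eqref{Gplus} show that $X$ is analytic in the upper
half-plane, finite at the origin, and $\rmO(1/\omega)$ at infinity. Applying
eq.~\eqref{cauchy} to eq.~\eqref{VCint}, we obtain
\begin{equation}
 \re V_C=g^4\Nc C_FT\int_{\vec k_1,\vec k_2}
 \bigl(1-e^{i\vec p\cdot\vec r}\bigr)\re X(0)\;.
 \label{VCX}
\end{equation}

Because $\Gamma$ vanishes when all frequencies do, only static propagators
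appear in $X(0)$. In eq.~\eqref{Gplus} we combine the denominators with a Feynman
parameter, and use $\int_{\vec v}(\vec v\cdot\vec q-i0)^{-2}=-1/q^2$. In
eq.~\eqref{disc} the principal value is odd in $\vec v$ and drops out, while
$\int_{\vec v}\delta(\vec v\cdot\vec k_1)\,\delta(\vec v\cdot\vec k_3)
=1/(2\pi|\vec k_1\times\vec p|)$. The result is real:
\begin{equation}
 X(0)=\mD^2\,G_0(k_1)G_0(k_2)G_0(p)
 \biggl[\frac{\pi}{2|\vec k_1\times\vec p|}
 -\int_0^1\frac{\dd y}{(\vec k_1-y\vec p)^2}\biggr]\;.
 \label{X0}
\end{equation}

\subsection{Remaining spatial integrals}

In this subsection we set $\mD=1$. Let $h(p)$ be the integral over $\vec k_1$, at
fixed $\vec p$, of $G_0(k_1)G_0(k_2)$ times the square brackets in
eq.~\eqref{X0}. In cylindrical coordinates around $\vec p$, the first term
reduces to a two-dimensional one-loop integral,
\begin{equation}
 \frac{1}{16\pi p}\int\frac{\dd^2\vec k}{(k^2+1)[(\vec k-\vec p)^2+1]}
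 =\frac{\arsinh(p/2)}{4p^2\sqrt{p^2+4}}\;.
\end{equation}
In the second term the three denominators are linearly dependent,
\begin{equation}
 (1-y)(k_1^2+1)+y(k_2^2+1)-(\vec k_1-y\vec p)^2=1+y(1-y)p^2\;.
\end{equation}
Partial fractions then leave only integrals of the type
$\int_{\vec k}(k^2+m_1^2)^{-1}[(\vec k-\vec q)^2+m_2^2]^{-1}
=\arctan[q/(m_1+m_2)]/4\pi q$. Using the symmetry $y\to1-y$, we find
$h(p)=H(p)/4p$, with
\begin{equation}
 H(p)=\frac{\arsinh(p/2)}{p\sqrt{p^2+4}}
 -\frac1\pi\int_0^1\!\dd y\,\frac{2\arctan(yp)-\arctan(p/2)}{1+y(1-y)p^2}\;.
 \label{H}
\end{equation}
The angular integral over $\vec p$ in eq.~\eqref{VCX} finally gives
\begin{equation}
 \re V_C=\alpha_s^2\Nc C_FT\bigl[\psi(0)-\psi(x)\bigr]\;,\qquad
 \psi(x)\equiv\frac2x\int_0^\infty\!\dd p\,\frac{\sin px}{p^2+1}\,H(p)\;.
 \label{VC}
\end{equation}

A representation in coordinate space is convenient near $x=0$. The first term
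in the square brackets of eq.~\eqref{X0} cancels the product of
$\delta$-functions in eq.~\eqref{Gplus} at $\omega=0$. The brackets therefore equal
$-\int_{\vec v}\PV(1/\vec v\cdot\vec k_1)\,\PV(1/\vec v\cdot\vec k_2)$.
Decomposing a point as $\vec x=\vec b+z\vec v$, with $\vec b\perp\vec v$, the
Fourier transform of $h$ becomes
\begin{equation}
 h(x)=\int_{\vec v}\Phi^2\;,\qquad
 \Phi\equiv\frac12\int\!\dd s\,\sgn(s)\,G_0(|\vec x+s\vec v|)
 =-\int_0^z\!\dd z'\,G_0\bigl(\sqrt{b^2+z'^2}\bigr)\;,
 \label{Phi}
\end{equation}
and $\psi$ is $16\pi^2$ times the convolution of $G_0$ with $h$. Along a line of
fixed $\vec b$ we have $\partial_z\Phi=-G_0$, and $\Phi$ runs from $\chi/2$ to
$-\chi/2$, where $\chi\equiv\int\dd z\,G_0=K_0(b)/2\pi$. It follows that
$\int\dd z\,G_0\Phi^2=\chi^3/12$, whence
\begin{equation}
 \psi(0)=\frac{\cK}{3}\;,\qquad
 \cK\equiv\int_0^\infty\!\dd b\,b\,K_0^3(b)
 =\frac{1}{\sqrt3}\sum_{n=1}^\infty\frac{\sin(n\pi/3)}{n^2}\approx0.586\;.
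 \label{psi0}
\end{equation}
The Bessel moment is taken from ref.~\cite{bessel}. Furthermore
$(1-\nabla^2)\psi=16\pi^2h$, and for $x\to0$ eq.~\eqref{Phi} gives
$16\pi^2h\to\int_0^1\dd\mu\,{\rm artanh}^2\mu=\pi^2/12$. Thus
\begin{equation}
 \psi(0)-\psi(x)=\Bigl(\frac{\pi^2}{72}-\frac{\cK}{18}\Bigr)x^2+\rmO(x^3)\;.
 \label{psismall}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion of the main results}
\label{se:discussion}

Adding eqs.~\eqref{VA}, \eqref{VB} and \eqref{VC}, we find that for any fixed
$x=\mD r$,
\begin{equation}
 \re V(r)=F_S(r)+\alpha_s^2\Nc C_FT\,\Delta(x)+\rmO(g^5T)\;,
 \label{main}
\end{equation}
where $F_S$ is given in eq.~\eqref{FS}, and
\begin{equation}
 \Delta(x)=\frac{\cK}{3}-\psi(x)-\frac{\phi^2(x)}{8}
 -\frac{e^{-x}}{x}\bigl[\eta(0)-\eta(x)\bigr]\;.
 \label{Delta}
\end{equation}
The functions $\phi$, $\eta$ and $\psi$ are defined in eqs.~\eqref{LO},
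\eqref{eta} and \eqref{VC}. The result is infrared finite and has no free
parameters. The term $\phi^2$ is proportional to the square of the leading-order
width: at this order, Landau damping shifts the energy of the pair as well as
broadening it.

Consider first {\em short distances}. From eq.~\eqref{eta},
$\eta(0)-\eta(x)=(16-\pi^2)x^2/192-x^3/24+\ldots$, while
$\phi^2=\rmO(x^4\ln^2x)$. Together with eq.~\eqref{psismall}, this gives
\begin{equation}
 \Delta(x)=-\frac{16-\pi^2}{192}\,x
 +\Bigl(\frac18+\frac{5\pi^2}{576}-\frac{\cK}{18}\Bigr)x^2+\rmO(x^3)\;.
 \label{small}
\end{equation}
The linear term can be checked against the multipole expansion~\cite{bgvp},
according to which soft fields shift the singlet potential by
\begin{equation}
 \delta V=-ig^2C_F\frac{r^2}{3}\int_0^\infty\!\dd t\,
 e^{-it\Nc\alpha_s/2r}\,\bigl\langle\vec E(t)\cdot\vec E(0)\bigr\rangle\;.
\end{equation}
Here $\vec E$ is one colour component of the electric field. At first order in
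the singlet-octet splitting $\Nc\alpha_s/2r$ we need the first moment of the
correlator. By eq.~\eqref{sumrules},
\begin{equation}
 \re\int_0^\infty\!\dd t\,t\,\bigl\langle\vec E(t)\cdot\vec E(0)\bigr\rangle
 =T\int_{\vec k}\Bigl[k^2G_2(k)-\frac{2}{k^2}\Bigr]
 =\frac{T\mD}{8\pi}\Bigl(1-\frac{\pi^2}{16}\Bigr)\;,
\end{equation}
where the scaleless term comes from the transverse modes. The corresponding
shift is $-\alpha_s^2\Nc C_FT\,(16-\pi^2)\,x/192$, in agreement with
eq.~\eqref{small}.

On this limit we differ from refs.~\cite{cms1,cms2}, which find a correction
proportional to $(g^4T/\mD)/r$. The starting integrals are the same as ours. In
eq.~(35) of ref.~\cite{cms2}, however, the ladder graphs cancel only one half of
the vertex graphs at $p\gg\mD$. The ladder integrand is symmetric under
$\vec k\to-\vec k-\vec p$, so that the regions $k\sim\mD$ and
$|\vec k+\vec p|\sim\mD$ contribute equally, and the value quoted there is that of
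one region. With both regions the cancellation is complete, as is explicit in
eq.~\eqref{VBG}. It is also what the multipole expansion requires, since soft
fields decouple from a small colour singlet.

Let us turn to {\em large distances}. The last term of eq.~\eqref{Delta} is
exponentially small. So is the contribution of the $y$-integral in
eq.~\eqref{H}, which is odd in $p$ and analytic for $|\im p|<1$. Powers of $1/x$
come from the even parts of the integrands of $\phi$ and $\psi$, by the rule
$\int_0^\infty\dd p\,p^{2n}\sin px\to(-1)^n(2n)!/x^{2n+1}$. The first term of $H$
is $\frac14(1-p^2/6+p^4/30-\ldots)$, and we obtain the asymptotic series
\begin{align}
 \frac{\phi^2(x)}{8}&\sim\frac18-\frac{1}{2x^2}-\frac{3}{2x^4}-\frac{32}{x^6}-\ldots\;,\\
 \psi(x)&\sim\frac{1}{2x^2}+\frac{7}{6x^4}+\frac{72}{5x^6}+\ldots\;.
\end{align}
The $1/x^2$ tails of the crossed graphs and of the three-gluon graph cancel.
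This is natural, because a gluon of very long wavelength should couple only to
the total colour of a quark and the surrounding medium. The cancellation does
not extend to the next power:
\begin{equation}
 \Delta(x)\sim\frac{\cK}{3}-\frac18+\frac{1}{3x^4}+\frac{88}{5x^6}+\ldots\;.
 \label{large}
\end{equation}
The $r$-dependence of eq.~\eqref{FS} is exponentially small. The $\rmO(g^4T)$ part
of $\re V$ therefore approaches its limit from above, as
\begin{equation}
 \bigl[\re V(r)-\re V(\infty)\bigr]_{g^4T}\simeq
 \frac{\alpha_s^2\Nc C_FT}{3(\mD r)^4}\;,\qquad\mD r\gg1\;.
 \label{tail}
\end{equation}
Exponential screening of the real part is thus special to the leading order. The
tail originates from hard particles which stream freely from one source to the
other (cf.\ appendix~B). It belongs to a gauge-invariant quantity, and should be
distinguished from the gauge-fixing related tail of $F_S$~\cite{blv}, which is of
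$\rmO(g^6T)$ at fixed $x$. We stress that eq.~\eqref{tail} concerns one
coefficient of the weak-coupling expansion. Higher orders may fall off more
slowly, and the expansion does not apply for $r\gtrsim1/g^2T$.

Half of the limiting value of $\re V$ defines the {\em thermal mass shift} of a
static quark. From eqs.~\eqref{FS} and \eqref{large},
\begin{equation}
 \delta M=-\frac{\alpha_sC_F\mD}{2}
 -\alpha_s^2C_FT\Bigl[\Nc\Bigl(\ln\frac{\mD}{T}+\frac{5}{16}-\frac{\cK}{6}\Bigr)
 -\frac{\Nf}{2}\ln2\Bigr]+\rmO(g^5T)\;.
 \label{mass}
\end{equation}
This exceeds the free energy obtained from a single Polyakov
loop~\cite{blv,bgpv} by $\alpha_s^2\Nc C_FT(\cK/6-1/16)$.

The difference between $\re V$ and $F_S$ is negative at small $x$ and positive at
large $x$. Its limiting value is small, $\Delta(\infty)\approx0.070$. For
illustration, $\Nc=3$ and $\alpha_s=0.3$ give $\re V-F_S\to0.025\,T$, although
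higher orders need not be negligible at such a coupling. At weak coupling the new
terms are far too small to undo Debye screening at $r\sim1/\mD$.

Finally, we comment on {\em Euclidean extractions} of the potential. For Coulomb
gauge Wilson lines of length $\tau\le\beta\equiv1/T$, the one-propagator term in
the logarithm of the correlator is $-\tau\re V_A$, plus a function symmetric under
$\tau\to\beta-\tau$~\cite{lprt,br}. The other two terms vanish without
resummation, and their time integrals are now cut off by $\beta$ instead of
$1/\mD$. This makes them of order $g^4(\beta\mD)^2\sim g^6$. Through
$\rmO(g^4T)$, the logarithmic slope at $\tau=\beta/2$, on which the method of
ref.~\cite{bd} is based, therefore measures $F_S$. The term $\Delta$ builds up
only over Minkowski times $t\sim1/\mD\gg\beta$, and represents the leading
weak-coupling correction to that prescription.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
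\section{Conclusions and Outlook}
\label{se:concl}

We have extended the real part of the potential of ref.~\cite{lprt} by one order
in $g$, throughout the screening regime $r\sim1/\mD$. The result,
eqs.~\eqref{main} and \eqref{Delta}, shows that two familiar features of the
leading order are lost at $\rmO(g^4T)$. The real part differs from the singlet
free energy, and it acquires the power-law tail in eq.~\eqref{tail}. The
$r$-independent term, which previously had to be fitted~\cite{cms1,cms2}, is now
determined, and so is the heavy quark mass shift, eq.~\eqref{mass}.

We have not improved on the imaginary part of eq.~\eqref{LO}. Its first
correction is of $\rmO(g^3T)$, and contains two Bose factors. Products of
retarded and advanced functions then survive, and the frequency integrals cannot
be closed as they were here. The crossed and three-gluon contributions are
contained in eqs.~\eqref{VBint} and \eqref{VCint}. Combining them with the
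one-loop HTL self-energy should be possible numerically, along the lines of
ref.~\cite{chm}. That step would be needed before drawing conclusions about
quarkonium spectral functions at next-to-leading order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Response functions and time-ordered correlators}

The results of this appendix are known~\cite{htl,bi,fdt}. We rederive the HTL
functions in order to fix their signs and normalization in our conventions.

When $\int J^aA^a$ is added to the Hamiltonian, the retarded functions are
defined by $\langle A\rangle=GJ+\frac12FJJ+\ldots$\,. Transverse fields do not
affect $\langle A\rangle$ to this order in $J$. The Gauss law and the kinetic
equation for the hard particles~\cite{bi} then read
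\begin{equation}
 (-\nabla^2+\mD^2)A^a=J^a+\mD^2\int_{\vec v}w^a\;,\qquad
 (\partial_t+\vec v\cdot\nabla)w^a=\partial_tA^a+gf^{abc}A^bw^c\;,
\end{equation}
where $w^a-A^a$ is the colour fluctuation of the particles with velocity $\vec v$.
The last term is the colour precession generated by the coupling $gA^aT^a$ of
eq.~\eqref{lines}. For fields proportional to
$e^{-i\omega t+i\vec k\cdot\vec x}$, the linear solution is
$w=\omega A/(\omega-\vec v\cdot\vec k)$. It gives
\begin{equation}
 G^{-1}(\omega,k)=k^2+\mD^2\Bigl[1-\frac{\omega}{2k}\ln\frac{\omega+k}{\omega-k}\Bigr]\;.
\end{equation}
This is an even function of complex $\omega$, and is retarded for $\im\omega>0$.
Two waves $A_1^a$ and $A_2^b$ induce at second order
\begin{equation}
 w^c=igf^{abc}A_1^aA_2^b\,\frac1{d_3}
 \Bigl(\frac{\omega_1}{d_1}-\frac{\omega_2}{d_2}\Bigr)\;,\qquad d_3=-d_1-d_2\;.
\end{equation}
Hence $F^{abc}=igf^{abc}\cF_{++-}$, with $\cF$ as in eq.~\eqref{vertex}.

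At small frequencies the retarded function has the expansion
$G^{-1}=k^2+\mD^2(1+i\pi\omega/2k-\omega^2/k^2+\ldots)$. Thus
\begin{equation}
 G_0(k)=\frac1{k^2+\mD^2}\;,\quad
 G_1(k)=-\frac{\pi\mD^2}{2k}\,G_0^2(k)\;,\quad
 G_2(k)=\frac{\mD^2}{k^2}\,G_0^2(k)-\frac{\pi^2\mD^4}{4k^2}\,G_0^3(k)\;.
\end{equation}
These are integrable at small $k$. The region $k\lesssim|\omega|$, where the
expansion fails, affects $G(\omega,r)$ only at $\rmO(\omega^3\ln\omega)$. The
Fourier transforms of $G_0^2$ and $G_0^3$ are $e^{-x}/8\pi\mD$ and
$(1+x)e^{-x}/32\pi\mD^3$, and partial fractions lead to
\begin{equation}
 G_0(r)=\frac{e^{-x}}{4\pi r}\;,\qquad
 G_1(0)-G_1(r)=-\frac{\phi(x)}{8\pi}\;,\qquad
 G_2(r)=\frac{\eta(x)}{4\pi\mD}\;.
 \label{Gr}
\end{equation}

Since $\omega_1+\omega_2+\omega_3=0$, the analytic three-point function has six
boundary values, three retarded and three advanced. The non-linear
fluctuation-dissipation theorem~\cite{fdt}, which is the counterpart of
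eq.~\eqref{FDT2}, expresses the time-ordered function through them:
\begin{equation}
 \cF_{\rm T}=\frac14\Bigl[(1+c_1)(1+c_2)\,\cF_{++-}+(1-c_1)(1-c_2)\,\cF_{--+}\Bigr]
 +\mbox{cyclic}\;.
 \label{FDT3}
\end{equation}
Here $c_i=\coth(\omega_i/2T)$, and ``cyclic'' stands for the two terms in which
the pair of legs with equal signs is $(2,3)$ or $(3,1)$. The weights add up to
unity, because $c_1c_2+c_2c_3+c_3c_1=-1$.

Reversing all three signs conjugates $\cF$, for example
$\cF_{--+}=\cF_{++-}^*$. This is evident in eq.~\eqref{vertex}. It also holds
beyond the HTL approximation, because the response is real in coordinate space
and the Euclidean correlator of three gauge fields is odd under the inversion of
all four coordinates. The terms of eq.~\eqref{FDT3} with zero or two factors
$c_i$ are therefore real, and those with one factor are imaginary. Collecting
the latter gives eq.~\eqref{imF}.

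\section{Eikonal check of the three-gluon term}

The sign and normalization of eq.~\eqref{VC} can be tested without using
eq.~\eqref{FDT3}. Consider a dilute gas of fast particles and antiparticles, with
generators $t^a$ normalised as $\tr[t^at^b]=T_R\delta^{ab}$. If their density per
colour state is $\nu$, then $T\mD^2=g^2T_R\nu$. Each particle moves on a straight
line through the potentials $u_1=G_0(|\vec x|)$ and $u_2=G_0(|\vec x-\vec r|)$ of
the two sources. Independent forward scatterings produce
\begin{equation}
 \delta V=i\nu\int_{\vec v}\int\!\dd^2\vec b\;\langle s|\tr\Bigl[
 {\rm T}\exp\Bigl(-ig^2\!\int\!\dd z\;t^aY^a\Bigr)-1\Bigr]|s\rangle\;,\qquad
 Y^a\equiv u_1T_1^a+u_2T_2^a\;.
\end{equation}
The use of screened static potentials is an assumption of this check; in
sec.~\ref{se:details} it was derived.

The term of second order in $Y$ reproduces the imaginary part of eq.~\eqref{LO}.
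At third order the structure $d^{abc}$ cancels between particles and
antiparticles. The antisymmetric parts are
\begin{equation}
 \tr[t^at^bt^c]\to\frac{iT_R}{2}f^{abc}\;,\qquad
 \langle s|Y^aY^bY^c|s\rangle\to\frac{if^{abc}}{4\Nc}\,
 (u_1-u_2)_{z_1}(u_1+u_2)_{z_2}(u_1-u_2)_{z_3}\;,
\end{equation}
with $z_1>z_2>z_3$. Define $\Phi_i$ and $\chi_i$ for each source as in
eq.~\eqref{Phi} and below it. The integrals of $u_i$ over $z>z_2$ and $z<z_2$ are
$\chi_i/2\pm\Phi_i$, so that
\begin{equation}
 \delta V^{(3)}=\frac{g^4\Nc C_FT\mD^2}{4}\int_{\vec v}\int\!\dd^3\vec x\,
 (u_1+u_2)\Bigl[\frac{(\chi_1-\chi_2)^2}{4}-(\Phi_1-\Phi_2)^2\Bigr]\;.
\end{equation}
We integrate by parts along each line, using $\partial_z\Phi_i=-u_i$. The terms
cubic in source 1 give $2\int\dd z\,u_1\Phi_1^2$, and those quadratic in source 1
and linear in source 2 give $-2\int\dd z\,u_2\Phi_1^2$. Interchanging the sources
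doubles the result:
\begin{equation}
 \delta V^{(3)}=g^4\Nc C_FT\mD^2\int\!\dd^3\vec x\,(u_1-u_2)\int_{\vec v}\Phi_1^2
 =\alpha_s^2\Nc C_FT\bigl[\psi(0)-\psi(x)\bigr]\;.
\end{equation}
This agrees with eq.~\eqref{VC} for all $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
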